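\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\apx}{\mathrm{APX}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\collapse}{\mathrm{NP} \subseteq \mathrm{coNP}/\mathrm{poly}}

\allowdisplaybreaks

\title{Optimal Approximate Kernels for Biclique-Free Max $k$-Weight SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

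\begin{abstract}
\emph{Max $k$-Weight SAT} asks for an assignment with at most $k$ true variables that satisfies the largest number of clauses of a CNF formula. For $K_{a,b}$-free formulas, in which no $a$ variables share $b$ clauses, Manurangsi gave a $(1-\eps)$-approximate kernel with roughly $k^b/\eps^{3b}$ variables and $(k/\eps)^{O(ab)}$ clauses. He asked whether the exponent $b$ is needed.

We improve both bounds and determine the optimal exponent. Our kernel has $a \cdot O(k/\eps)^b$ variables. For fixed $a,b,\eps$, a deterministic version has $O(k^{a+b-1})$ clauses, and a randomized version has \emph{total size} $O(k^b \log k)$. Conversely, for all $a,b \geq 2$ and every ratio above $1-1/e$, no approximate kernel has $O(k^{b-\delta})$ variables unless $\collapse$, even if it is randomized. We also show that, under Gap-ETH, an approximation scheme needs time $k^{\Omega(bk)}$ for every $b \geq 4$. This matches the known algorithms.
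\end{abstract}

\section{Introduction}

An instance of \emph{Max $k$-Weight SAT} consists of an integer $k$ and a CNF formula $\Phi = (\cV,\cC)$ with $n$ variables and a multiset of $m$ clauses. We may set at most $k$ variables to true, and we want to satisfy as many clauses as we can. When no literal is negated, this is \emph{Max $k$-Coverage}. For both problems, the best ratio achievable in polynomial time is $1-1/e$~\cite{Svi01,Fei98}. Under Gap-ETH, it remains so in FPT time with parameter $k$~\cite{CGKLL19,Man20}.

Sparse instances behave better. Marx~\cite{Marx08} found an FPT approximation scheme (FPT-AS) for Max $k$-Vertex Cover. Faster schemes followed, also for coverage with bounded frequencies~\cite{SF17,Man19}. Jain et al.~\cite{JKPSSSU23} obtained an FPT-AS whenever the incidence graph excludes a biclique. We call $\Phi$ \emph{$K_{a,b}$-free} if no $a$ variables occur together in $b$ clauses, where copies of a clause count separately. For $K_{d,d}$-free formulas, the running time was brought down to $(dk/\eps)^{O(dk)} \cdot (n+m)^{O(1)}$ in~\cite{Man25,IJLSSU24}.

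Our subject is preprocessing, in the framework of Lokshtanov et al.~\cite{LPRS17}. An \emph{$\alpha$-approximate polynomial-time preprocessing algorithm} ($\alpha$-APPA) has two polynomial-time parts. The \emph{reduction} $\cA$ maps an instance $(\Phi,k)$ to an instance $(\Phi',k')$. The \emph{lifting} $\cB$ turns each $\beta$-approximate solution of $(\Phi',k')$ into an $\alpha\beta$-approximate solution of $(\Phi,k)$. The APPA is an \emph{$\alpha$-approximate kernel} if its output is bounded in terms of $k$, and it is \emph{parameter-preserving} if $k'=k$. Answering a question from~\cite{JKPSSSU23}, Manurangsi~\cite{Man25} gave a $(1-\eps)$-approximate kernel for $K_{a,b}$-free formulas with
\begin{align} \label{eq:old}
O\left(\frac{k\log k}{\eps}\right) + a \cdot O(b)^{2b} \cdot \frac{k^b}{\eps^{3b}} \ \text{ variables} \qquad \text{and} \qquad (k/\eps)^{O(ab)} \ \text{ clauses.}
\end{align}
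To our knowledge, these are still the best bounds. He asked whether the exponent $b$ can be avoided, and whether the factor $\log k$ in the exponent of the running time can be removed.

\subsection{Our Contributions}

We give a smaller kernel, prove that it is essentially optimal, and answer both questions in the negative. The \emph{size} of a formula is its total number of literal occurrences. A $K_{1,b}$-free formula is also $K_{2,b}$-free, so we take $a \geq 2$ throughout.

\begin{theorem} \label{thm:main}
Let $a \geq 2$, $b \geq 1$ and $\eps \in (0,1/2)$, and put $n' = (a-1)\lceil 4k/\eps \rceil^b$. Then $K_{a,b}$-free Max $k$-Weight SAT has the following parameter-preserving $(1-\eps)$-approximate kernels, each with at most $n'$ variables:
\begin{enumerate}[(i)]
\item a deterministic one with $O_{a,b}\left(k^{a+b-1}/\eps^{a+b+1}\right)$ clauses;
\item a randomized one of size $O\left(n' \log n' \cdot \eps^{-3}\log(1/\eps)\right)$.
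\end{enumerate}
Both run in time polynomial in $n$, $m$ and $1/\eps$, and both output $K_{a,b}$-free formulas.
\end{theorem}

Compared with \eqref{eq:old}, the number of variables loses the term $k\log k/\eps$ and a factor of about $(b/\eps)^{2b}$. The exponent of $k$ in the number of clauses drops from $O(ab)$ to $a+b-1$, and to $b$ with randomness. For $b=1$ we get $O(ak/\eps)$ variables, which matches the bound known for monotone formulas~\cite{SF17,Sel23}. Exhaustive search on the kernel gives the following.

\begin{corollary} \label{cor:alg}
$K_{a,b}$-free Max $k$-Weight SAT has a deterministic $(1-\eps)$-approximation algorithm that runs in time $\left(a \cdot O(1/\eps)^b \cdot k^{b-1}\right)^k \cdot (n+m)^{O(1)}$.
\end{corollary}

Our second main result says that the exponent $b$ is optimal at every nontrivial ratio. In our lower bounds, the kernel may output an arbitrary instance of Max $k$-Weight SAT, with any $k'$.

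\begin{theorem} \label{thm:lb}
Let $a,b \geq 2$, $\alpha \in (1-1/e,1]$ and $\delta \in (0,1)$. Unless $\collapse$, $K_{a,b}$-free Max $k$-Coverage has no $\alpha$-approximate kernel, even a randomized one, with $O(k^{b-\delta})$ variables. In particular, it has none of size $O(k^{b-\delta})$.
\end{theorem}

For $\alpha \leq 1-1/e$ there is a kernel of constant size, because the lifting can simply run the algorithm of~\cite{Svi01}. So for all $a,b \geq 2$, the optimal size of a randomized kernel jumps from $O(1)$ to $k^{b \pm o(1)}$ as soon as the ratio exceeds $1-1/e$.

Our kernel reduces the variables by finding a small set of them that contains a near-optimal solution. For large $a$, its dependence on $\eps$ is also the best possible for this approach.

\begin{theorem} \label{thm:eps}
For every $b \geq 2$ and $\delta \in (0,1)$ there is $a = O(b/\delta)$ such that the following holds for every constant $\gamma>0$, with $\eps = k^{-\gamma}$. Unless $\collapse$, $K_{a,b}$-free Max $k$-Coverage has neither of the following, even with randomness:
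\begin{enumerate}[(i)]
\item a $(1-\eps)$-approximate kernel of size $O((k/\eps)^{b-\delta})$;
\item a polynomial-time algorithm that finds a set of $O((k/\eps)^{b-\delta})$ variables containing a $(1-\eps)$-approximate solution.
\end{enumerate}
\end{theorem}

Next, the running time in Corollary~\ref{cor:alg} is optimal up to a constant factor in the exponent. The earlier lower bound was $(1/\eps)^{\Omega(k)}$~\cite{Man19}.

\begin{theorem} \label{thm:time}
Assume randomized Gap-ETH. There are absolute constants $\eps_0,c>0$ such that, for all $a \geq 2$ and $b \geq 4$, no algorithm $(1-\eps_0)$-approximates $K_{a,b}$-free Max $k$-Coverage in time $k^{cbk} \cdot (n+m)^{O(1)}$.
\end{theorem}

We do not derandomize Theorem~\ref{thm:main}(ii), and there is a reason to doubt that this can be done. Note that $q$-CNF formulas are $K_{q+1,1}$-free.

\begin{theorem} \label{thm:det}
Let $q \geq 3$ and $c \geq 1$. Suppose that Max $k$-Weight SAT on $q$-CNF formulas has a deterministic $(1-2^{-q-1})$-approximate kernel of size $O(k^c)$. Then there are polynomial-size nondeterministic circuits that accept only unsatisfiable formulas, and that accept a random $q$-CNF formula with $n$ variables and $\lceil n^c\log^2 n \rceil$ clauses with probability $1-o(1)$.
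\end{theorem}

The known refutations of this kind need $n^{q/2-O(1)}$ clauses~\cite{FKO06,GKM22}. If $n^{\Omega(q)}$ clauses are indeed necessary, then Theorems~\ref{thm:lb} and~\ref{thm:det} together show that the deterministic exponent $O(a+b)$ is right up to a constant factor, for small enough $\eps$.

\paragraph{Technical Overview.}
Like the kernels of~\cite{SF17,Man19,Man25}, ours rests on an exchange argument. The difference is that we exchange a variable for a \emph{random} one. We scan the variables by decreasing positive degree. We discard $v$ if some distribution over the variables kept so far is spread out on all clauses not satisfied by the literal $v$. One linear program decides this. The rule replaces the three separate arguments of~\cite{Man25} for negative variables, large degrees and small degrees. It is a fractional sunflower rule, in the spirit of spread families~\cite{ALWZ21}, and its counting argument resembles the $d$-Hitting Set kernel of Fafianie and Kratsch~\cite{FK15}.

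To reduce the clauses deterministically, we observe that either the optimum is small, and then there are few clauses, or $O(ak/\eps)$ variables suffice. The randomized reduction extends the coverage sketches of~\cite{BEM17,MV19} to formulas with negations. For this we let the lifting perturb its solution. Randomness was used to neutralize negative literals, in a different way, in~\cite{IJLSSU24}.

For Theorem~\ref{thm:lb} we pack about $k^b$ instances of 3SAT into one coverage instance. We split them into about $k^{b-1}$ batches of about $k$ instances. The almost-linear PCP of Moshkovitz and Raz~\cite{MR10} and Feige's reduction~\cite{Fei98} turn each batch into a distribution over clauses. We then superimpose \emph{independent} samples from all these distributions. No selector gadget is needed: spending a $\lambda$ fraction of the budget on an unsatisfiable batch misses a clause with probability at least about $e^{-\lambda}$, and these probabilities multiply to $1/e$. Independence also makes $K_{2,b}$'s rare, as long as there are somewhat fewer than $k^b$ variables. Cloning and subsampling have been used before to make hard coverage instances sparse, e.g.\ in~\cite{CKL21}.

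\paragraph{Other Related Work.}
Approximation schemes are known under weaker assumptions than biclique-freeness. For VC dimension $d$, the scheme of~\cite{BKL12} was recently improved to time $2^{\widetilde{O}(dk/\eps)}$~\cite{BCM26,KSSU26}. For semi-ladder index $d$, Kundu et al.~\cite{KSSU26} achieve $(1/\eps)^{O(dk\log k)}$. Both parameters are at most $b+1$ on $K_{2,b}$-free coverage instances, so Theorem~\ref{thm:time} gives a lower bound of $2^{\Omega(dk\log k)}$ in both settings. Kar et al.~\cite{KSS26} classify the Boolean constraint languages that admit such schemes. Tight polynomial lower bounds for \emph{exact} kernels go back to~\cite{DvM14,DM12}. Those constructions do not create a constant gap, so they do not apply here.

\section{Preliminaries}

A \emph{solution} is a set $Y \subseteq \cV$ of at most $k$ true variables. It satisfies $\val_\Phi(Y)$ clauses, and the largest such value is $\opt_\Phi$. We assume that $1 \leq k \leq n$, since replacing $k$ by $\min\{k,n\}$ does not change the solutions. We discard empty clauses and tautologies. We write $P(v)$ for the set of clauses that contain the positive literal $v$. Let $\apx_\Phi$ be the value found by the polynomial-time algorithm of~\cite{Svi01}, so that $\opt_\Phi/2 \leq \apx_\Phi \leq \opt_\Phi$.

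In a \emph{randomized} APPA, $\cA$ and $\cB$ share a random string. On every input, with probability at least $2/3$, the lifting guarantee must hold for all solutions of the output. Size bounds must always hold.

We say that $(\cA,\cB)$ \emph{loses $\delta$} if it lifts $\beta$-approximate solutions to $(\beta-\delta)$-approximate ones. Losses add up under composition. For $R \subseteq \cV$, let $\Phi|_R$ be the formula obtained by setting all variables outside $R$ to false and simplifying. The first three facts below are variants of lemmas in~\cite{Man25}.

\begin{lemma} \label{lem:basic}
\begin{enumerate}[(a)]
\item A pair that loses $\delta$ yields a $(1-2\delta)$-APPA with the same reduction.
\item Suppose that $\Phi'$ has the same variables as $\Phi$, and that for some $s>0$ all solutions satisfy $|\val_\Phi(Y) - s \cdot \val_{\Phi'}(Y)| \leq \delta \cdot \opt_\Phi$. Then passing to $\Phi'$, with the identity lifting, loses $2\delta$.
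\item If $R$ contains a $(1-\delta)$-approximate solution, then passing to $\Phi|_R$, with the identity lifting, is a $(1-\delta)$-APPA. In particular, it loses $\delta$.
\item Every formula has at most $3(n/k) \cdot \opt_\Phi$ clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Return the better of the lifted solution and the solution of value $\apx_\Phi$. The former is good enough if $\beta \geq 1/2$, and the latter otherwise.

(b) We have $s \cdot \opt_{\Phi'} \geq (1-\delta)\opt_\Phi$. So a $\beta$-approximate solution of $\Phi'$ has value at least $(\beta(1-\delta)-\delta)\opt_\Phi$ in $\Phi$.

(c) There is $h \geq 0$ such that $\val_\Phi(Y) = \val_{\Phi|_R}(Y)+h$ for all $Y \subseteq R$. Moreover, $\beta \cdot \opt_{\Phi|_R} + h \geq \beta(\opt_{\Phi|_R}+h) \geq \beta(1-\delta)\opt_\Phi$.

(d) Split $\cV$ into $\lceil n/k \rceil$ solutions. Each clause is satisfied by one of them or by $\emptyset$.
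\end{proof}

The lower bounds need two further tools. A \emph{label cover} instance is a bipartite multigraph with edge multiset $E$, together with alphabets $\Sigma,\Sigma'$ and a map $\pi_e \colon \Sigma \to \Sigma'$ for each edge. A labeling gives each left vertex a label in $\Sigma$ and each right vertex a label in $\Sigma'$. It satisfies the edge $e=(x,y)$ if $\pi_e$ sends the label of $x$ to the label of $y$.

\begin{theorem}[\cite{MR10}] \label{thm:mr}
For every constant $\rho>0$, there is a polynomial-time reduction from 3CNF formulas of length $\ell$ to label cover instances with $\ell^{1+o(1)}$ edges, over alphabets whose sizes depend only on $\rho$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a $\rho$ fraction of the edges.
\end{theorem}

The second tool is a bounded-error version of the complementary witness lemma~\cite{FS11,DvM14}. Drucker~\cite{Dru15} handled bounded error for many-one compressions. An approximate kernel instead gives an oracle protocol (cf.~\cite{LPRS17}), since the lifting looks at the input again. In Appendix~\ref{app:or} we adapt Drucker's argument, in the form given by Dell~\cite{Del16}, to such protocols.

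\begin{lemma} \label{lem:or}
Let $L$ be a language, and let $t=t(s) \to \infty$ be polynomially bounded. Suppose that a randomized $\mathrm{poly}(s)$-time algorithm takes a set $X$ of at most $t$ strings of length $s$, and makes one query of $o(t)$ bits to a fixed oracle with answers of polynomial length. Suppose that, for large $s$, it accepts with probability at most $0.01$ if $X \cap L = \emptyset$, and at least $0.6$ otherwise. Then $L \in \mathrm{coNP}/\mathrm{poly}$.
\end{lemma}

\section{Approximate Kernel for Max $k$-Weight SAT}

Step I reduces the number of variables. Steps II and III are two alternative ways to reduce the number of clauses. All three only delete variables and clauses, so they preserve $K_{a,b}$-freeness.

\subsection{Step I: Reducing \# Variables}

We begin with the exchange argument, which holds for all formulas.

\begin{lemma} \label{lem:exchange}
Let $R \subseteq \cV$ and $\rho>0$. Suppose that for every $v \notin R$ there is a distribution $\mu$ on $R$ such that:
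\begin{enumerate}[(a)]
\item every $u$ in the support of $\mu$ has $\mu(u) \leq \rho$ and $|P(u)| \geq |P(v)|$;
\item $\E_{u \sim \mu}|(P(u) \cap X) \setminus P(v)| \leq \rho \cdot \opt_\Phi$ for every set $X$ of at most $\opt_\Phi$ clauses.
\end{enumerate}
Then $R$ contains a $(1-2k\rho)$-approximate solution.
\end{lemma}

\begin{proof}
Take a solution $Y$ and a variable $v \in Y \setminus R$. Let $Y_0 = Y \setminus \{v\}$, and let $X$ be the set of clauses satisfied by $Y_0$. Then $|X| \leq \opt_\Phi$. For any variable $u$, including those in $Y_0$,
\[
\val_\Phi(Y_0 \cup \{u\}) = |X| + |P(u) \setminus X| - \mathrm{loss}(u),
\]
where $\mathrm{loss}(u)$ counts the clauses of $X$ that $Y_0 \cup \{u\}$ does not satisfy. In particular, $\val_\Phi(Y) \leq |X| + |P(v) \setminus X|$.

A clause is counted in $\mathrm{loss}(u)$ only if $\neg u$ is its unique true literal under $Y_0$. Hence $\sum_u \mathrm{loss}(u) \leq |X|$, and (a) gives $\E_{u \sim \mu}\,\mathrm{loss}(u) \leq \rho \cdot \opt_\Phi$. Also, for $u$ in the support of $\mu$,
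\[
|P(u) \setminus X| = |P(u)| - |P(u) \cap X| \geq |P(v)| - |P(v) \cap X| - |(P(u) \cap X) \setminus P(v)|.
\]
By (b), it follows that $\E_{u \sim \mu}\,\val_\Phi(Y_0 \cup \{u\}) \geq \val_\Phi(Y) - 2\rho \cdot \opt_\Phi$. So we can replace $v$ by a variable of $R$ at a cost of at most $2\rho \cdot \opt_\Phi$. Starting from an optimal solution, at most $k$ replacements lead to a subset of $R$.
\end{proof}

\begin{lemma} \label{lem:vars}
Given a $K_{a,b}$-free formula, we can find in polynomial time a set $R$ of at most $(a-1)\lceil 2k/\eps \rceil^b$ variables that contains a $(1-\eps)$-approximate solution.
\end{lemma}

\begin{proof}
Let $w = \lceil 2k/\eps \rceil$. Start with $R=\emptyset$ and scan the variables $v$ in nonincreasing order of $|P(v)|$. Discard $v$ if there is a distribution $\mu$ on the current set $R$ with
\begin{align} \label{eq:lp}
\mu(u) \leq \frac1w \ \text{ for all } u \in R, \qquad \text{and} \qquad \Pr_{u \sim \mu}[C \in P(u)] \leq \frac1w \ \text{ for all clauses } C \notin P(v).
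\end{align}
Otherwise, add $v$ to $R$. Each test is a linear program of polynomial size. The final set $R$ meets the conditions of Lemma~\ref{lem:exchange} with $\rho=1/w$, so it contains a $(1-\eps)$-approximate solution.

For a set $Z$ of clauses, let $R_Z = \{u \in R : Z \subseteq P(u)\}$. We claim that, throughout the scan,
\begin{align} \label{eq:cap}
|R_Z| \leq (a-1)w^{b-|Z|} \qquad \text{whenever } |Z| \leq b.
\end{align}
The case $Z=\emptyset$ is the desired bound on $|R|$. For $|Z|=b$, the claim is $K_{a,b}$-freeness.

Suppose that \eqref{eq:cap} first fails when $v$ is added, for a set $Z$ with $|Z|<b$. Then $Z \subseteq P(v)$, and just before the addition we had $|R_Z| = (a-1)w^{b-|Z|} \geq w$. Let $\mu$ be uniform on that set $R_Z$. A clause $C \notin P(v)$ lies outside $Z$, so \eqref{eq:cap} gives $|R_{Z \cup \{C\}}| \leq |R_Z|/w$. Thus $\mu$ satisfies \eqref{eq:lp}, and $v$ would have been discarded. This is a contradiction.
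\end{proof}

\subsection{Step II: Reducing \# Clauses Deterministically}

\begin{lemma} \label{lem:det-clauses}
$K_{a,b}$-free Max $k$-Weight SAT has a deterministic parameter-preserving $(1-\eps)$-APPA whose output has at most $n$ variables and at most $\frac{bn}{k\eps} \cdot O(ak/\eps)^a$ clauses.
\end{lemma}

\begin{proof}
Let $\eta = \eps/8$ and $q = \lceil 2ak/\eta \rceil$. By Lemma~\ref{lem:basic}(a), we can afford to lose $4\eta$. If $\apx_\Phi \leq bq^a$, then $\Phi$ has at most $6(n/k)bq^a$ clauses by Lemma~\ref{lem:basic}(d), and we output it unchanged. So assume that $\opt_\Phi > bq^a$.

Let $Q$ consist of the $\min\{q,n\}$ variables with the largest $|P(v)|$, and let $\Phi_1 = \Phi|_Q$. We claim that this loses $2\eta$. We may assume $n>q$. Call a clause \emph{dense} if it contains at least $a$ variables of $Q$. By $K_{a,b}$-freeness, each $u \in Q$ occurs in at most $b\binom{q-1}{a-1} \leq bq^{a-1}$ dense clauses. So, if $u$ is uniform in $Q$ and $|X| \leq \opt_\Phi$,
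\[
\E|P(u) \cap X| \leq \frac{a}{q}|X| + bq^{a-1} \leq \frac{2a}{q} \cdot \opt_\Phi \leq \frac{\eta}{k} \cdot \opt_\Phi.
\]
The claim follows from Lemma~\ref{lem:exchange} with $\rho = \eta/k$ and Lemma~\ref{lem:basic}(c).

We finish by scaling and rounding, as in~\cite{CST01,Man25}. The formula $\Phi_1$ has at most $bq^a$ clauses with $a$ or more variables, and at most $(2q+1)^{a-1}$ distinct shorter clauses. So it has at most $D = b(3q)^a$ distinct clauses. Let $s = \max\{1,\lfloor \eta \cdot \apx_{\Phi_1}/D \rfloor\}$. Form $\Phi_2$ by keeping $\lfloor j/s \rfloor$ copies of each clause of multiplicity $j$. Every solution satisfies
\[
0 \leq \val_{\Phi_1}(Y) - s \cdot \val_{\Phi_2}(Y) \leq (s-1)D \leq \eta \cdot \opt_{\Phi_1},
\]
so this loses $2\eta$ by Lemma~\ref{lem:basic}(b). Since $s \geq \eta \cdot \apx_{\Phi_1}/(2D)$, we have $\opt_{\Phi_2} \leq \opt_{\Phi_1}/s \leq 4D/\eta$. Now Lemma~\ref{lem:basic}(d) bounds the number of clauses of $\Phi_2$ by $12(n/k)D/\eta$.
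\end{proof}

\subsection{Step III: Reducing the Size with Randomness}

The next lemma does not assume biclique-freeness. This will matter for the lower bound.

\begin{lemma} \label{lem:sparse}
Max $k$-Weight SAT has a randomized parameter-preserving $(1-\eps)$-APPA that only deletes clauses, succeeds with probability at least $0.99$, and outputs a formula of size $O(n\log(2n) \cdot \eps^{-3}\log(1/\eps))$.
\end{lemma}

\begin{proof}
Let $\eta = \eps/10$, so that we can afford to lose $5\eta$. Put $\ell^- = \eta^{-1}\ln(1/\eta)$ and $\ell^+ = (n/k)\ell^-$. Call a clause \emph{long} if it has at least $\ell^+$ positive literals or at least $\ell^-$ negative literals.

\paragraph{Deleting long clauses.}
Let $\Phi_1$ be $\Phi$ without its $h$ long clauses. To lift a solution $Y$ of $\Phi_1$, write its variables into $k$ slots, one each, and leave any other slots blank. Independently for each slot, with probability $\eta$, overwrite its content by a uniformly random variable. The variables now in the slots form a solution $\widetilde{Y}$.

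We claim that a clause $C$ that is long, or is satisfied by $Y$, is falsified by $\widetilde{Y}$ with probability at most $2\eta$. One of the following cases applies.
\begin{itemize}
\item $C$ contains a literal $v$ with $v \in Y$. The slot of $v$ is overwritten with probability $\eta$.
\item $C$ contains a literal $\neg v$ with $v \notin Y$. Then $v \in \widetilde{Y}$ with probability at most $\eta k/n \leq \eta$.
\item $C$ has at least $\ell^+$ positive literals. None of them is drawn with probability at most $(1-\eta\ell^+/n)^k \leq \eta$.
\item $C$ has at least $\ell^-$ negated variables, all in $Y$. None of their slots is overwritten with probability at most $(1-\eta)^{\ell^-} \leq \eta$. Otherwise, $C$ is falsified only if the first overwritten one among these variables is drawn again. Given the set $W$ of overwritten slots, this has probability at most $|W|/n$, and $\E|W|/n \leq \eta$.
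\end{itemize}
If $Y$ is $\beta$-approximate for $\Phi_1$, then the claim and $\opt_\Phi \leq \opt_{\Phi_1}+h$ give
\[
\E\,\val_\Phi(\widetilde{Y}) \geq (1-2\eta)(\beta \cdot \opt_{\Phi_1}+h) \geq (\beta-2\eta)\opt_\Phi.
\]
As $\val_\Phi(\widetilde{Y}) \leq \opt_\Phi$, the solution $\widetilde{Y}$ is $(\beta-3\eta)$-approximate with probability at least $\eta$. The lifting returns the best of $O(n/\eta)$ trials. By a union bound over all $Y$, this stage loses $3\eta$ with probability at least $0.995$.

\paragraph{Sampling.}
We may assume that $\Phi_1$ has a clause. Let $p = \min\{1, c k\ln(2n)/(\eta^2 \apx_{\Phi_1})\}$ for a large constant $c$. Form $\Phi_2$ by keeping each clause of $\Phi_1$ independently with probability $p$. If $p<1$, the Chernoff bound shows that a fixed solution violates
\[
|\val_{\Phi_2}(Y) - p \cdot \val_{\Phi_1}(Y)| \leq \eta p \cdot \opt_{\Phi_1}
\]
with probability at most $2(2n)^{-ck/3}$. There are at most $(2n)^k$ solutions, so with probability at least $0.995$ none violates it. In that case this stage loses $2\eta$, and $\opt_{\Phi_2} = O(k\log(2n)/\eta^2)$.

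It remains to bound the size. The empty solution satisfies every clause with a negative literal. So $\Phi_2$ has at most $\ell^- \cdot \opt_{\Phi_2}$ negative occurrences. Next, a set of $k$ independent uniformly random variables satisfies a clause with $j<\ell^+$ positive literals with probability at least
\[
1-e^{-jk/n} \geq \tfrac12\min\{1,jk/n\} \geq j/(2\ell^+).
\]
So $\Phi_2$ has at most $2\ell^+ \cdot \opt_{\Phi_2}$ positive occurrences. The size is therefore at most $3\ell^+ \cdot \opt_{\Phi_2}$, which is within the claimed bound. If the sample is larger than this bound, we delete all clauses.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}]
Apply Lemma~\ref{lem:vars} with $\eps/2$ and pass to $\Phi|_R$. By Lemma~\ref{lem:basic}(c), this is a $(1-\eps/2)$-APPA, and it leaves at most $n'$ variables. Follow it by Lemma~\ref{lem:det-clauses} for (i), or by Lemma~\ref{lem:sparse} for (ii), again with $\eps/2$. For the corollary, try all $O(n'/k)^k$ subsets of $R$ of size at most $k$.
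\end{proof}

\section{Lower Bounds}

In the coverage instances below, a clause is simply a set of variables.

\subsection{From a Formula to a Distribution over Clauses}

The following is Feige's reduction~\cite{Fei98}, with each variable split into random pieces so that two variables rarely occur together.

\begin{lemma} \label{lem:gadget}
For every $\eta \in (0,1)$ there is a constant $F$ such that the following holds for every fixed $\zeta \in (0,1)$ and all large $k$. Given a 3CNF formula $\psi$ of length at most $k^{1-\zeta/2}$, we can construct in polynomial time a set $\cV_\psi$ of at most $Fk$ variables and a sampler for a distribution $\cD_\psi$ over clauses of at most $F$ variables. Writing $\cov_\psi(Y) = \Pr_{C \sim \cD_\psi}[C \cap Y \neq \emptyset]$, we have:
\begin{enumerate}[(a)]
\item Each variable lies in $C$ with probability at most $1/k$. Any two distinct variables both lie in $C$ with probability at most $k^{-1-\zeta/4}$.
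\item If $\psi$ is satisfiable, then $\cov_\psi(Y)=1$ for some $Y \subseteq \cV_\psi$ with $|Y| \leq k$.
\item If $\psi$ is unsatisfiable, then $\cov_\psi(Y) \leq 1-e^{-|Y|/k}+\eta^2$ for all $Y \subseteq \cV_\psi$ with $|Y| \leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will choose constants $D,M,\rho$ that depend only on $\eta$. Apply Theorem~\ref{thm:mr} to $\psi$. For large $k$ we have $|E| \leq k^{1-\zeta/3}$, so $p = \lfloor k/|E| \rfloor \geq k^{\zeta/4}$. Let $k_0 = p|E|$. Create a variable $(x,\sigma,r)$ for each left vertex $x$, each $\sigma \in \Sigma$ and each $r \in [p\deg(x)]$. Also create $k-k_0$ dummy variables.

With probability $1-k_0/k \leq 1/p$, the clause is a single uniformly random dummy. Otherwise we are in the \emph{main case}, and we make the following independent choices.
\begin{itemize}
\item Let $y$ be the right endpoint of a uniformly random edge. Draw $D$ independent uniformly random edges $e_i = (x_i,y)$ at $y$. Note that each $e_i$ is uniform in $E$.
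\item Draw a uniformly random function $g \colon \Sigma' \to [D]$.
\item For each pair $(x,\sigma)$, draw $z(x,\sigma)$ uniformly from $[p\deg(x)]$.
\end{itemize}
The clause is then
\[
C = \{(x_i,\sigma,z(x_i,\sigma)) : i \in [D],\ \sigma \in \Sigma,\ g(\pi_{e_i}(\sigma)) = i\}.
\]
Both size bounds hold with $F = D|\Sigma|$.

(a) In the main case, $(x,\sigma,r) \in C$ with probability at most $D \cdot \frac{\deg(x)}{|E|} \cdot \frac1D \cdot \frac{1}{p\deg(x)} = \frac{1}{k_0}$. So every variable, dummy or not, lies in $C$ with probability at most $1/k$. A dummy occurs alone, and two variables with the same pair $(x,\sigma)$ never occur together. If $(x',\sigma') \neq (x,\sigma)$, then $z(x',\sigma')$ is independent of the event $(x,\sigma,r) \in C$. This gives a further factor of at most $1/p$.

(b) Take a labeling that satisfies all edges. Let $Y$ contain the dummies and all $(x,\sigma,r)$ such that $\sigma$ is the label of $x$. Then $|Y|=k$. In the main case, let $i$ be the value of $g$ on the label of $y$. The clause contains a variable of $Y$ that belongs to $x_i$.

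(c) Let $\lambda = |Y|/k$, and consider the main case. Define the lists $\Lambda(x) = \{\sigma : (x,\sigma,z(x,\sigma)) \in Y\}$ and their projections $S_i = \pi_{e_i}(\Lambda(x_i))$. We have $\E|\Lambda(x_i)| \leq |Y|/k_0 \leq \lambda(1+1/p) \leq 2$. The clause misses $Y$ exactly when $i \notin g(S_i)$ for all $i$. If the sets $S_i$ are pairwise disjoint, the probability of this over $g$ is at least $(1-1/D)^{\sum_i |\Lambda(x_i)|}$. By Jensen's inequality, the expectation of that expression is at least $(1-1/D)^{D\lambda(1+1/p)}$.

We now bound the probability that the $S_i$ are not pairwise disjoint. By Markov's inequality, some $|\Lambda(x_i)|$ exceeds $M$ with probability at most $2D/M$. Fix $z$ and $i \neq j$, and consider the event that $|\Lambda(x_i)|,|\Lambda(x_j)| \leq M$ and $S_i \cap S_j \neq \emptyset$. We claim that it has probability at most $M^2\rho$. Indeed, label each left vertex by a random element of its list. Label each right vertex by choosing a random edge at it and projecting a fresh random element of the list at the other end. (Use arbitrary labels for empty lists.) A random edge and the edge chosen by its right endpoint are distributed as $(e_i,e_j)$. So the expected fraction of satisfied edges is at least $1/M^2$ times the probability of the event, and it is at most $\rho$.

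Altogether,
\[
1-\cov_\psi(Y) \geq (1-1/D)^{D\lambda(1+1/p)} - \frac{2D}{M} - D^2M^2\rho - \frac1p.
\]
Choose $D$ so that $(1-1/D)^{D\lambda} \geq e^{-\lambda}-\eta^2/4$ on $[0,1]$. Then choose $M$, and then $\rho$, so that the second and third terms are at most $\eta^2/4$ each. Since $p \to \infty$, (c) follows for large $k$.
\end{proof}

\subsection{The Composition}

We will apply Lemma~\ref{lem:or} with $L = \mathrm{3SAT}$. Fix $b \geq 2$, $\delta \in (0,1)$ and a constant $\eta \in (0,0.1]$. Given the length $s$, let $\zeta = \delta/3$ and $k = s^{\lceil 4/\zeta \rceil}$. The construction has a density parameter $\theta \in (0,1]$ with $1/\theta \leq k^{O(1)}$. Set
\[
K = k/\theta, \qquad T = \lfloor K^{b-\zeta}/k \rfloor, \qquad B = \lfloor k^{1-\zeta} \rfloor, \qquad t = TB = \Omega(K^{b-2\zeta}).
\]
Thus a query of $K^{b-\delta} \cdot \mathrm{polylog}(K)$ bits has length $o(t)$.

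Split the input set $X$ into $T$ batches of at most $B$ strings. For each $j \in [T]$, write down a 3CNF formula $\psi_j$ that is satisfiable if and only if batch $j$ contains a satisfiable formula. The standard encoding of an OR has $O(Bs)$ clauses, so $\psi_j$ has length at most $k^{1-\zeta/2}$ for large $s$. Apply Lemma~\ref{lem:gadget} to each $\psi_j$. This gives disjoint \emph{blocks} of variables $\cV_j$ and distributions $\cD_j$. The total number of variables is $N \leq FK^{b-\zeta}$. We write $\cov_j(Y)$ for $\cov_{\psi_j}(Y \cap \cV_j)$.

To generate a clause, select each $j \in [T]$ independently with probability $\theta$, and take the union of independent samples from the selected distributions $\cD_j$. A set $Y$ meets this clause with probability
\[
f(Y) = 1-\prod_{j \in [T]}(1-\theta \cdot \cov_j(Y)).
\]
Let $\Phi$ consist of $m = \lceil bk\ln K/(\eta^2\theta^4) \rceil$ independent clauses. (We keep this value of $m$ even if some clauses are empty.) There are at most $(N+1)^k$ solutions. By Hoeffding's inequality and a union bound, with probability $1-o(1)$,
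\begin{align} \label{eq:conc}
|\val_\Phi(Y)/m - f(Y)| \leq \eta\theta^2 \qquad \text{for all solutions } Y.
\end{align}
For a set $W$ of variables, let $\nu(W)$ be the probability that a generated clause contains $W$. The probability that $b$ clauses of $\Phi$ contain $W$ is at most $(m\nu(W))^b$.

\subsection{The Exponent of $k$: Proof of Theorem~\ref{thm:lb}}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Choose $\eta$ so small that $\alpha(1-\eta)(1-2\eta) > 1-1/e+4\eta$. Take $\theta=1$, so that $K=k$ and $m = O(k\log k)$. Obtain $\Phi'$ from $\Phi$ by deleting every variable that shares at least $b$ clauses with another variable. Then $\Phi'$ is $K_{2,b}$-free, and hence $K_{a,b}$-free.

A fixed variable $v$ is deleted with probability at most $\sum_{u \neq v}(m\nu(\{u,v\}))^b$. If $u$ lies in another block, then $\nu(\{u,v\}) \leq k^{-2}$. Within the block of $v$, the values $\nu(\{u,v\})$ are at most $k^{-1-\zeta/4}$ and sum to at most $F/k$. As $b \geq 2$, the probability of deletion is at most
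\[
N\left(\frac{m}{k^2}\right)^b + \frac{mF}{k}\left(\frac{m}{k^{1+\zeta/4}}\right)^{b-1} = O(k^{-\zeta/4}\log^b k) = o(1).
\]

Suppose that some $\psi_j$ is satisfiable, and take $Y$ from Lemma~\ref{lem:gadget}(b). By Markov's inequality, with probability $1-o(1)$ at most $\eta k$ variables of $Y$ are deleted. By Lemma~\ref{lem:gadget}(a), the remaining ones have $f \geq 1-\eta$. With \eqref{eq:conc}, this gives $\opt_{\Phi'} \geq (1-2\eta)m$.

Suppose that no $\psi_j$ is satisfiable. Take any solution $Y$, and let $\lambda_j = |Y \cap \cV_j|/k$. Parts (a) and (c) of Lemma~\ref{lem:gadget} give
\[
1-\cov_j(Y) \geq \max\{1-\lambda_j,\ e^{-\lambda_j}-\eta^2\} \geq e^{-(1+6\eta)\lambda_j}.
\]
For the last step, use $1-\lambda_j \geq e^{-\lambda_j-\lambda_j^2}$ if $\lambda_j \leq \eta$. Otherwise use $e^{-\lambda_j}-\eta^2 \geq e^{-\lambda_j}(1-3\eta^2) \geq e^{-\lambda_j-6\eta^2}$. Since $\sum_j \lambda_j \leq 1$, we get $f(Y) \leq 1-e^{-1-6\eta} \leq 1-1/e+3\eta$. With \eqref{eq:conc}, this gives $\opt_{\Phi'} \leq (1-1/e+4\eta)m$.

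Now assume that there is an $\alpha$-approximate kernel with $O(k^{b-\delta})$ variables. Run it on $(\Phi',k)$, and apply Lemma~\ref{lem:sparse} with accuracy $\eta$ to its output. The result can be written with $O(k^{b-\delta}\log^2 k) = o(t)$ bits. Ask the oracle for an optimal solution of this instance and lift it through both stages. With probability at least $0.66$, we obtain an $\alpha(1-\eta)$-approximate solution of $\Phi'$. Accept if its value exceeds $(1-1/e+4\eta)m$. We accept with probability $o(1)$ if $X$ contains no satisfiable formula, and with probability at least $0.66-o(1)$ otherwise. Lemma~\ref{lem:or} gives $\collapse$.
\end{proof}

\subsection{The Exponent of $1/\eps$: Proof of Theorem~\ref{thm:eps}}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Take $\eta = 0.02$, so that $F$ is an absolute constant, and $\theta = 10\eps$. For large $s$ we have $\theta \leq 1$ and $m \leq K^5$. Let $a = \lceil 6bF/\zeta \rceil$.

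We first show that $\Phi$ is $K_{a,b}$-free with probability $1-o(1)$. For nonempty $W \subseteq \cV_j$ we have $\nu(W) \leq \theta/k$, and these values sum to at most $2^F\theta$. Hence
\[
\xi := \sum_{j \in [T]}\ \sum_{\emptyset \neq W \subseteq \cV_j} \nu(W)^b \leq T \cdot 2^F\theta \cdot (\theta/k)^{b-1} \leq 2^FK^{-\zeta}.
\]
The function $\nu$ is multiplicative across blocks, and a set $W$ of $a$ variables with $\nu(W)>0$ meets at least $a/F$ blocks. So $\Phi$ contains a $K_{a,b}$ with probability at most $m^b\sum_{i \geq a/F}\xi^i = O(K^{5b-6b}) = o(1)$. We test for this by brute force, and reject if we find one. From now on, assume that $\Phi$ is $K_{a,b}$-free and that \eqref{eq:conc} holds.

Call a solution \emph{good} if its value exceeds $(\theta-\theta^2/5)m$. If some $\psi_j$ is satisfiable, then $\opt_\Phi \geq (\theta-0.02\,\theta^2)m$. Every $(1-\eps)$-approximate solution then has value at least $(\theta-0.12\,\theta^2)m$, and so is good.

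Conversely, we claim that a good solution $Y$ has $\cov_j(Y)>2/3$ for some $j$. Otherwise, the numbers $\cov_j(Y)$ lie in $[0,2/3]$, and their sum is at most $1$ by Lemma~\ref{lem:gadget}(a). Append further numbers from $[0,2/3]$ to make the sum exactly $1$. Some subfamily then has sum $\sigma \in [1/3,2/3]$: take a single number that is at least $1/3$ if there is one, and otherwise the shortest prefix with sum at least $1/3$. Therefore
\[
1-f(Y) \geq (1-\theta\sigma)(1-\theta(1-\sigma)) \geq 1-\theta+\tfrac29\theta^2.
\]
Since $2/9-0.02>1/5$, \eqref{eq:conc} shows that $Y$ is not good. This proves the claim. By Lemma~\ref{lem:gadget}, $\cov_j(Y)>2/3$ implies that $\psi_j$ is satisfiable and that $|Y \cap \cV_j|>2k/3$.

For (i), send the kernel to the oracle, lift the optimal solution that it returns, and accept if the result is good. For (ii), let $R$ be the set found by the algorithm. Send the formulas $\psi_j$ with $|R \cap \cV_j|>2k/3$, and ask whether one of them is satisfiable. There are at most $1.5|R|/k$ of them, each of length at most $k$. In both cases the query has $O(K^{b-\delta}\log K) = o(t)$ bits. We accept with probability $o(1)$ if no $\psi_j$ is satisfiable, and at least $2/3-o(1)$ otherwise. So Lemma~\ref{lem:or} applies.
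\end{proof}

\subsection{Running Time: Proof of Theorem~\ref{thm:time}}

Randomized Gap-ETH~\cite{Din16,MR17} asserts that, for some constants $c',\gamma'>0$, no randomized $O(2^{c'n})$-time algorithm solves the following problem. Given a 3CNF formula with $n$ variables and $O(n)$ clauses, decide whether it is satisfiable or every assignment falsifies at least a $\gamma'$ fraction of its clauses.

We use a standard consequence. Let $\mathrm{is}(G)$ denote the independence number. There are constants $c_0,\gamma \in (0,1)$ such that no randomized $O(2^{c_0n})$-time algorithm distinguishes $\mathrm{is}(G) \geq \kappa$ from $\mathrm{is}(G) \leq (1-\gamma)\kappa$, given an $n$-vertex graph $G$ of maximum degree $3$ and an integer $\kappa \in [n/4,n]$. To see this, first bound the number of occurrences of each variable~\cite{PY91}. The usual reduction with one clique per clause then gives a graph of bounded degree. Finally, replace each vertex of degree $d>3$ by a path on $2d-1$ vertices whose odd vertices inherit one edge each. This raises $\mathrm{is}(G)$ by exactly $d-1$. Every step has linear size and keeps a constant gap. We may assume $\kappa \geq n/4$ because $\mathrm{is}(G) \geq n/4$ always holds.

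\begin{proof}[Proof of Theorem~\ref{thm:time}]
Take $(G,\kappa)$ as above, with $n$ large. Give each vertex exactly three \emph{elements}, namely its edges and as many private elements as needed. The elements will be the clauses. Set
\[
r = \lceil b/3 \rceil \geq 2, \quad \eta = \frac{\gamma}{16}, \quad N = \lfloor n^{r-1/4} \rfloor, \quad \tau = \left\lfloor \frac{(r-3/2)\ln n}{\ln(1/\eta)} \right\rfloor, \quad k = \left\lfloor \frac{(1-\gamma/4)\kappa}{\tau} \right\rfloor.
\]
Draw $N$ tuples one after another, each consisting of $\tau$ independent uniformly random vertices. Discard a tuple if, for some earlier tuple $A$, at least $r$ of its entries lie in the closed neighborhood of $A$. Each surviving tuple becomes a variable, which occurs in the elements of all its vertices. Two survivors share at most $3(r-1)<b$ elements, so the instance is $K_{2,b}$-free.

Suppose that $G$ has an independent set $I$ of size $\kappa$. As the tuples are drawn, we select each survivor that consists of $\tau$ distinct vertices of $I$ not used by previously selected tuples. We stop once we have $k$. Until then, the unused part $I'$ of $I$ has at least $\gamma\kappa/4 \geq \eta n$ vertices. So, whatever happened before, the next tuple lies in $I'$ with probability at least $\eta^\tau \geq n^{-(r-3/2)}$. Given that it does, its entries are independent and uniform in $I'$. It then repeats a vertex or is discarded with probability at most
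\[
\frac{\tau^2}{\eta n} + N\left(\frac{4\tau^2}{\eta n}\right)^r = o(1).
\]
Thus each draw is selected with conditional probability at least $n^{-(r-3/2)}/2$. Since $Nn^{-(r-3/2)} = \Omega(n^{5/4})$ and $k \leq n$, we reach $k$ tuples with probability $1-o(1)$. They satisfy $3k\tau$ clauses.

Suppose that $\mathrm{is}(G) \leq (1-\gamma)\kappa$. Any $k$ tuples contain $j \leq k\tau$ distinct vertices, and these span at least $j-\mathrm{is}(G)$ edges. For large $n$ we have $k\tau \geq (1-\gamma/2)\kappa$. So the number of satisfied clauses is at most
\[
3j-(j-\mathrm{is}(G)) \leq 2k\tau+(1-\gamma)\kappa \leq (1-\gamma/6) \cdot 3k\tau.
\]

Hence a $(1-\gamma/7)$-approximation distinguishes the two cases. Now $r-3/2 \geq b/12$ and $k \leq n/\tau$, so $bk\ln k \leq c_1n$ for a constant $c_1$ that depends only on $\gamma$. An algorithm as in the theorem would therefore run in time $e^{cc_1n} \cdot n^{O(b)}$. For a small enough absolute constant $c$, this is $O(2^{c_0n})$.
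\end{proof}

\subsection{Deterministic Kernels: Proof of Theorem~\ref{thm:det}}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $x = 2^{-q-1}$ and $m = \lceil n^c\log^2 n \rceil$. Take $k=n$, so that all assignments are solutions. View a random formula as a sequence of $m$ independent clauses, each uniform among the clauses on $q$ distinct variables. By Hoeffding's inequality and a union bound over the assignments, $\opt_\Phi \leq (1-2x+x/4)m$ with probability $1-o(1)$.

The output of the kernel has $o(m)$ bits. So there is one output $I$ such that, with probability at least $2^{-o(m)}$, the formula both satisfies this bound and is reduced to $I$. Fix $I$ and an optimal solution of $I$ as advice. Let $\cS$ be the set of formulas that are reduced to $I$ and for which this solution lifts to one of value at most $(1-2x+x/4)m$. Then $\cS$ has measure at least $2^{-o(m)}$, and a polynomial-size circuit decides membership in $\cS$. By the guarantee of the kernel, every $\Phi \in \cS$ has
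\[
\opt_\Phi \leq \frac{1-2x+x/4}{1-x} \cdot m \leq (1-x/2)m.
\]

Let $d(\Phi)$ be the least number of clauses that must be replaced to move $\Phi$ into $\cS$. If $d(\Phi)<xm/2$, then $\Phi$ is unsatisfiable, and a nondeterministic circuit can verify this condition by guessing the replacements. Changing one clause changes $d$ by at most $1$. So McDiarmid's inequality gives $2^{-o(m)} \leq \Pr[d=0] \leq \exp(-2(\E d)^2/m)$. Hence $\E d = o(m)$, and $d(\Phi)<xm/2$ with probability $1-o(1)$.
\end{proof}

\section{Discussion and Open Questions}

For constant $a,b \geq 2$ and any constant ratio in $(1-1/e,1)$, the optimal exponent of $k$ is exactly $b$. This holds for the number of variables of both deterministic and randomized kernels, and for the size of randomized kernels. Step I is more general than we have needed. It does not have to know $a$ or $b$, and it uses biclique-freeness only for the positive occurrences. It also works for weighted clauses, if cardinalities are replaced by weights in Lemma~\ref{lem:exchange} and in the order of the scan.

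Several finer questions remain. Theorem~\ref{thm:time} does not cover $b \in \{2,3\}$, and its approximation ratio is close to $1$ rather than to $1-1/e$. For large $a$, Theorems~\ref{thm:main} and~\ref{thm:eps} leave a gap of about $\eps^{-3}$ in the size. For small $a$, we do not know the right dependence on $\eps$ even for the number of variables. For deterministic kernels, the optimal exponent of $k$ in the number of clauses lies between $b$ and $a+b-1$. Finally, our lower bounds exclude $a=1$, where every variable occurs fewer than $b$ times. Does this case have an approximate kernel of size $k^{1+o(1)}$?

\appendix

\section{Proof of Lemma~\ref{lem:or}} \label{app:or}

We use the set lower bound protocol of Goldwasser and Sipser~\cite{GS86}, together with the fact that Arthur--Merlin protocols can be derandomized with advice. These give polynomial-size nondeterministic circuits for the following task. Given a circuit $H$ and an integer $N$, accept if $H$ has at least $N$ satisfying inputs, and reject if it has fewer than $N/2$.

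\begin{proof}[Proof of Lemma~\ref{lem:or}]
Fix a large $s$, and let $\overline{L} = \{0,1\}^s \setminus L$. Consider a set $G \subseteq \overline{L}$ of size $t-1$ and a string $x \in \{0,1\}^s \setminus G$. Let $X$ be a uniformly random subset of $G$. Define:
\begin{itemize}
\item $P_G(q)$, the probability that the query on input $X$ is $q$;
\item $P_{G,x}(q)$, the probability that the query on input $X \cup \{x\}$ is $q$;
\item $Q_{G,x}(q)$, the probability that, on input $X \cup \{x\}$, the query is $q$ and the algorithm rejects.
\end{itemize}
Let $\omega(G,x) = \sum_q \min\{P_G(q),Q_{G,x}(q)\}$. If $x \in L$, then $\omega(G,x) \leq \sum_q Q_{G,x}(q) \leq 0.4$.

\paragraph{Every $t$ strings of $\overline{L}$ include one with large $\omega$.}
Let $Z \subseteq \overline{L}$ have size $t$, and run the algorithm on a uniformly random subset of $Z$. The $t$ membership bits are independent, and the query has entropy $o(t)$. So the bit of some $x \in Z$ has mutual information $o(1)$ with the query. Put $G = Z \setminus \{x\}$. By Pinsker's inequality, $P_G$ and $P_{G,x}$ have total variation distance $o(1)$. Also, $\sum_q (P_{G,x}(q)-Q_{G,x}(q)) \leq 0.01$, with all terms nonnegative. Hence $\omega(G,x) \geq 0.99-o(1) \geq 0.9$.

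\paragraph{A few sets $G$ suffice.}
Say that $G$ \emph{dominates} $x$ if $x \in G$ or $\omega(G,x) \geq 0.9$. Let $S \subseteq \overline{L}$ with $|S| \geq t$. By the previous paragraph and averaging, some $G \subseteq S$ dominates at least $\binom{|S|}{t}/\binom{|S|}{t-1} = (|S|-t+1)/t$ strings of $S \setminus G$. So it dominates at least $|S|/t$ strings of $S$. Repeating this on the undominated strings, we find $O(ts)$ sets $G$ that dominate all but fewer than $t$ strings of $\overline{L}$. The advice lists these sets and the remaining strings. A string that appears in the advice is accepted at once.

\paragraph{Certifying that $\omega$ is large.}
Fix one of these sets $G$. We have $\omega(G,x) = \E_{q \sim P_G}\min\{1,Q_{G,x}(q)/P_G(q)\}$. By Hoeffding's inequality and a union bound, there are queries $q_1,\dots,q_M$ with $M=O(s)$ such that
\[
\widehat{\omega}(G,x) = \frac1M\sum_{i \in [M]}\min\left\{1,\frac{Q_{G,x}(q_i)}{P_G(q_i)}\right\}
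\]
is within $0.01$ of $\omega(G,x)$ for all $x \in \{0,1\}^s \setminus G$. Add to the advice the queries $q_i$, their oracle answers and the numbers $P_G(q_i)$. From $x$ and the advice we can build a polynomial-size circuit whose fraction of satisfying inputs is $Q_{G,x}(q_i)$. Its inputs are the bits that select $X$ and the coins of the algorithm.

The verifier guesses $G$ and numbers $\ell_1,\dots,\ell_M$ with $\frac1M\sum_i \min\{1,\ell_i/P_G(q_i)\} \geq 0.89$. It checks each claim $Q_{G,x}(q_i) \geq \ell_i$ with the lower bound protocol. If $\omega(G,x) \geq 0.9$, then the true values pass. If any guess passes, then $Q_{G,x}(q_i) \geq \ell_i/2$ for all $i$, and so $\widehat{\omega}(G,x) \geq 0.445$. This is impossible for $x \in L$, where $\widehat{\omega}(G,x) \leq 0.41$. The verifier therefore accepts exactly $\overline{L}$, and $L \in \mathrm{coNP}/\mathrm{poly}$.
\end{proof}

\end{document}
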